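\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\hc}{\mathring{h}}
\DeclareMathOperator{\dv}{div}

\title[Bach-flat steady Ricci solitons]{A short proof of the rigidity of Bach-flat\\ gradient steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao, Catino, Chen, Mantegazza and Mazzieri that a complete Bach-flat gradient steady Ricci soliton with positive Ricci curvature, whose scalar curvature attains its maximum, is the Bryant soliton. The proof rests on one pointwise identity. It shows that the scalar curvature is superharmonic on each level surface of the potential function, and that its Laplacian there vanishes only at umbilical points.
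\end{abstract}

\maketitle

\section{The results}

By a {\it gradient Ricci soliton} $(M^n,g,f)$ we mean a connected Riemannian manifold together with a smooth {\it potential function} $f$ such that
\begin{equation}\label{soliton}
R_{ij}+\nabla_i\nabla_jf=\rho\,g_{ij},\qquad \rho\in\mathbb{R}.
\end{equation}
We are mainly concerned with the {\it steady} case $\rho=0$. The basic example in each dimension $n\ge3$ is the rotationally symmetric soliton on $\mathbb{R}^n$ found by Bryant \cite{bryant}. Lai's examples \cite{lai} show that positive curvature alone does not single it out. It is, however, the only complete non-flat steady soliton that is locally conformally flat, by Cao--Chen \cite{cc1} and, for $n\ge4$, Catino--Mantegazza \cite{cm}. It is also the only one that is three-dimensional and $\kappa$-noncollapsed, by Brendle \cite{brendle}.

A weaker condition than local conformal flatness is the vanishing of the Bach tensor. In terms of the Weyl tensor $W$ and the Cotton tensor $C$, recalled in Section 2, it is given by
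\begin{equation}\label{bach}
(n-2)B_{ij}=\nabla_kC_{kij}+R_{kl}W_{ikjl}.
\end{equation}
For $n\ge4$ this is the usual tensor $\frac{1}{n-3}\nabla_k\nabla_lW_{ikjl}+\frac{1}{n-2}R_{kl}W_{ikjl}$, and for $n=3$ we take \eqref{bach} as the definition. Our purpose is to give a short proof of the following theorem.

\begin{teo}\label{main}
Let $(M^n,g,f)$, $n\ge3$, be a complete gradient steady Ricci soliton whose Ricci curvature is positive and whose scalar curvature $R$ attains its maximum. If $g$ is Bach-flat, or more generally if $B(\nabla f,\nabla f)\ge0$, then $(M^n,g)$ is the Bryant soliton up to scaling.
\end{teo}

For $n\ge4$ and $B=0$ this is the main theorem of Cao, Catino, Chen, Mantegazza and Mazzieri \cite[Theorem 1.1]{cccmm}. That only the sign of $B(\nabla f,\nabla f)$ matters was pointed out by Andrade, Borges and Reis \cite{abr}. We deduce the theorem from the identity below.

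\begin{prop}\label{key}
Let $(M^n,g,f)$, $n\ge3$, be a gradient Ricci soliton, and let $\Sigma$ be a regular level surface of $f$, with unit normal $\nu$, Laplacian $\Delta_\Sigma$ and trace-free second fundamental form $\hc$. Then
\begin{equation}\label{id}
\frac{1}{2(n-1)}\,\Delta_\Sigma R+\frac{|\nabla f|^2}{n-2}\,|\hc|^2=-(n-2)\,B(\nu,\nu).
\end{equation}
\end{prop}

In Theorem \ref{main} the level surfaces are compact. Integrating \eqref{id} over one of them shows at once that it is umbilical and that $R$ is constant on it. Rotational symmetry can then be read off in polar coordinates.

Let us compare this with earlier work. The proof in \cite{cccmm} is built on the $3$-tensor $D$ of Cao and Chen \cite{cc1,cc2}. It uses their formulas relating $D$ to $C$ and $W$, to $B$, and to the level surfaces, and obtains $D=0$ from a weighted integral over $M$, with the help of growth estimates for $f$ and for the volume. It then treats $n=4$ through the classification of locally conformally flat solitons, and $n\ge5$ by proving that the level surfaces are Einstein. Cao and Yu \cite{cy} later classified all complete steady solitons with $D=0$, but to apply their result one must first show that $D$ vanishes. The argument below uses none of these steps, and it is the same in every dimension. Apart from textbook Riemannian geometry, it quotes only Bryant's uniqueness theorem, which identifies the symmetric soliton at the very end.

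The closest precedent for \eqref{id} is in \cite{abr}, which extends work of Borges \cite{borges} on Schouten solitons. There $B(\nabla f,\nabla f)$ is computed without $D$, and our computation begins in the same way as \cite[Lemma 3.1]{abr}. For Ricci solitons, however, those authors go on to assume that $R$ is constant along the level surfaces, and for this property they refer back to \cite{cc2,cccmm}. Our observation is that, without this assumption, the additional terms add up to an intrinsic Laplacian, so that the assumption becomes a conclusion. The idea of integrating $B(\nabla f,\nabla f)$ is due to Cao and Chen \cite[Lemma 4.1]{cc2}; see Remark \ref{compare}. The final step in polar coordinates is a classical argument, going back to Brinkmann (see \cite[Section 4.3]{petersen}).

In Section 4 we explain how the same computation covers the expanding and the three-dimensional results of \cite{cccmm}.

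\section{Background material}

We compute in orthonormal frames and sum over repeated indices. Our sign convention is that $R_{ik}=R_{ijkj}$ and that $\nabla_i\nabla_j\omega_k-\nabla_j\nabla_i\omega_k=R_{ijkl}\,\omega_l$ for a $1$-form $\omega$. With the Schouten tensor $A_{ij}=R_{ij}-\frac{R}{2(n-1)}g_{ij}$, the Weyl and Cotton tensors are
\begin{align}
W_{ijkl}&=R_{ijkl}-\frac{1}{n-2}\big(g_{ik}A_{jl}-g_{il}A_{jk}-g_{jk}A_{il}+g_{jl}A_{ik}\big),\label{weyl}\\
C_{ijk}&=\nabla_iA_{jk}-\nabla_jA_{ik}.\label{cotton}
\end{align}
Both are trace-free in every pair of indices.

On a gradient Ricci soliton it is convenient to work with $u=-f+\mathrm{const}$, so that
\begin{equation}\label{hess}
\nabla_i\nabla_ju=R_{ij}-\rho\,g_{ij}.
\end{equation}
Commuting derivatives gives
\begin{equation}\label{codazzi}
\nabla_iR_{jk}-\nabla_jR_{ik}=R_{ijkl}\nabla_lu.
\end{equation}
Tracing in $i,k$ and using the contracted Bianchi identity, we obtain the first of Hamilton's identities \cite{hamilton}
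\begin{equation}\label{ham}
\nabla_jR=-2R_{jl}\nabla_lu,\qquad R+|\nabla u|^2+2\rho u=\mathrm{const}.
\end{equation}
The second follows from the first and \eqref{hess} by differentiation.

We call a soliton {\it rotationally symmetric} if, for some point $O$, the map $\exp_O$ is a diffeomorphism and in polar coordinates $g=dr^2+w(r)^2g_{\Sph}$ and $f=f(r)$. The Bryant soliton is defined by the following result (see also \cite[Chapter 1, Section 4]{chow}).

\begin{lemma}[Bryant \cite{bryant}]\label{bry}
For each $n\ge3$ there is, up to scaling, exactly one complete, non-flat, rotationally symmetric gradient steady Ricci soliton metric on $\mathbb{R}^n$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

We first establish the identity.

\begin{proof}[Proof of Proposition \ref{key}]
At a point of $\Sigma$ choose an orthonormal frame with $e_1=\nu=\nabla u/|\nabla u|$, and let $a,b$ range over $2,\dots,n$. The second fundamental form $h_{ab}=\langle\nabla_{e_a}\nu,e_b\rangle$, with trace $H$, satisfies
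\begin{equation}\label{second}
|\nabla u|\,h_{ab}=\nabla_a\nabla_bu=R_{ab}-\rho\,g_{ab}.
\end{equation}
By \eqref{cotton} and \eqref{codazzi},
\begin{equation}\label{CR}
C_{kij}=R_{kijl}\nabla_lu-\frac{1}{2(n-1)}\big(g_{ij}\nabla_kR-g_{kj}\nabla_iR\big).
\end{equation}
Take the divergence in $k$ and then set $i=j=1$:
$$
\nabla_kC_{k11}=|\nabla u|\,\nabla_kR_{k111}-R_{1k1l}\nabla_k\nabla_lu-\frac{1}{2(n-1)}\big(\Delta R-\nabla_1\nabla_1R\big).
$$
The first term on the right is zero by skew-symmetry, and the second equals $-|\nabla u|R_{1a1b}h_{ab}$. Since $W$ is trace-free, \eqref{second} also gives $R_{kl}W_{1k1l}=|\nabla u|W_{1a1b}h_{ab}$. Hence \eqref{bach} reads
\begin{equation}\label{B11}
(n-2)B_{11}=-|\nabla u|\,(R_{1a1b}-W_{1a1b})\,h_{ab}-\frac{1}{2(n-1)}\big(\Delta R-\nabla_1\nabla_1R\big).
\end{equation}

By \eqref{weyl} we have $R_{1a1b}-W_{1a1b}=\frac{1}{n-2}(A_{ab}+A_{11}g_{ab})$. The trace-free part of this tensor on $\Sigma$ is $\frac{|\nabla u|}{n-2}\hc_{ab}$, by \eqref{second}. Its trace is $R_{11}$, because $W$ is trace-free. Therefore
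$$
(R_{1a1b}-W_{1a1b})\,h_{ab}=\frac{|\nabla u|}{n-2}\,|\hc|^2+\frac{HR_{11}}{n-1}.
$$
On the other hand, the usual splitting of the Laplacian along a hypersurface and \eqref{ham} give
$$
\Delta R-\nabla_1\nabla_1R=\Delta_\Sigma R+H\,\nabla_1R=\Delta_\Sigma R-2|\nabla u|\,HR_{11}.
$$
When these two expressions are inserted in \eqref{B11}, the terms containing $HR_{11}$ cancel and \eqref{id} remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $O$ be a maximum point of $R$ and put $u=f(O)-f$, so that $\nabla^2u=Rc>0$. At $O$ we have $0=\nabla R=-2Rc(\nabla u)$, and hence $\nabla u(O)=0$. For $c>0$ write $\Sigma_c=\{u=c\}$. For $\theta$ in the unit sphere $\Sph\subset T_OM$ write $\gamma_\theta(t)=\exp_O(t\theta)$, $t\ge0$. By completeness these geodesics cover $M$.

\medskip
\noindent{\bf Claim 1}: {\it Away from $O$ we have $u>0$ and $\nabla u\neq0$. The sets $\{u\le c\}$ are compact, and each $\Sigma_c$ is compact and connected.}

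\smallskip
The function $u\circ\gamma_\theta$ is strictly convex, and it vanishes together with its derivative at $t=0$. So it has positive derivative for $t>0$ and tends to infinity, which proves the first assertion. It takes the value $c$ at exactly one time $\tau(\theta)$, and $\tau$ is continuous by the implicit function theorem. Thus $\Sigma_c$ is the image of $\Sph$ under the continuous map $\theta\mapsto\gamma_\theta(\tau(\theta))$, and the closed set $\{u\le c\}$ lies within distance $\max\tau$ of $O$.

\medskip
\noindent{\bf Claim 2}: {\it Each $\Sigma_c$ is umbilical, and $R$ and $|\nabla u|$ are constant on it.}

\smallskip
Integrating \eqref{id} over $\Sigma_c$ gives
$$
\int_{\Sigma_c}\Big(\frac{|\nabla u|^2}{n-2}\,|\hc|^2+(n-2)B(\nu,\nu)\Big)=0.
$$
Both terms are nonnegative, so both vanish. Then \eqref{id} says that $R$ is harmonic on $\Sigma_c$, hence constant. By \eqref{ham}, so is $|\nabla u|$.

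\medskip
\noindent{\bf Claim 3}: {\it The surfaces $\Sigma_c$ are the distance spheres about $O$, and $\exp_O$ is a diffeomorphism.}

\smallskip
By Claim 2, on $M\setminus\{O\}$ we have $|\nabla u|=\phi(u)$ for a smooth positive function $\phi$ on $(0,\infty)$. We assert that the distance $r$ from $O$ is
\begin{equation}\label{dist}
r(p)=\int_0^{u(p)}\frac{ds}{\phi(s)}.
\end{equation}
Along a minimizing unit-speed geodesic from $O$ to $p$ we have $0<\frac{du}{dt}\le\phi(u)$, so the integral is at most $r(p)$. Along the integral curve of $-\nu=-\nabla u/|\nabla u|$ starting at $p$ we have $\frac{du}{dt}=-\phi(u)$. This curve stays in the compact set $\{u\le u(p)\}$, so it crosses every lower positive level and converges to $O$. Its length is the integral in \eqref{dist}, which is therefore at least $r(p)$.

Thus $r$ is an increasing function of $u$, smooth away from $O$, with $\nabla r=\nu$. Since $|\nabla r|=1$, the integral curves of $\nabla r$ are geodesics. Each $\gamma_\theta$ is such a curve for small $t>0$, hence for all $t>0$, and so $r(\gamma_\theta(t))=t$. Consequently $O$ has no cut points, which proves the claim.

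\medskip
We can now write $g=dr^2+g_r$ in polar coordinates about $O$, where $g_r$ is a metric on $\Sph$. Both $u$ and $R$ are functions of $r$, and $u'>0$. The trace of \eqref{hess} is
\begin{equation}\label{trace}
u''+Hu'=\Delta u=R,
\end{equation}
so $H$ too depends only on $r$. By umbilicity,
$$
\partial_rg_r=2h=\frac{2H(r)}{n-1}\,g_r,
$$
and hence all the metrics $g_r$ are constant multiples of $g_1$. As on any Riemannian manifold, $r^{-2}g_r\to g_{\Sph}$ when $r\to0$. It follows that $g_1$ is a constant multiple of $g_{\Sph}$, that is,
$$
g=dr^2+w(r)^2g_{\Sph}.
$$
The soliton is therefore rotationally symmetric. It is not flat, so by Lemma \ref{bry} it is the Bryant soliton up to scaling.
\end{proof}

\section{Further remarks}

\begin{rem}\label{compare}
The proof above does not use the tensor $D$, but \eqref{id} is consistent with the known formulas for it. Multiply \eqref{id} by $|\nabla f|^2$ and integrate over a compact region $\Omega$ foliated by regular level surfaces. The coarea formula, an integration by parts on each level and \eqref{ham} give
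$$
\int_\Omega B(\nabla f,\nabla f)=-\frac12\int_\Omega\Big(\frac{2|\nabla f|^4}{(n-2)^2}\,|\hc|^2+\frac{|\nabla^\Sigma R|^2}{2(n-1)(n-2)}\Big).
$$
By \cite[Proposition 3.1]{cc2} the integrand on the right is $|D|^2$. So \eqref{id} can be viewed as a pointwise form of the integral identity in the proof of \cite[Lemma 4.1]{cc2}.
\end{rem}

Since Proposition \ref{key} holds for every $\rho$, we also recover the theorem on Bach-flat expanding solitons in \cite[Section 5]{cccmm}.

\begin{prop}
A complete gradient Ricci soliton $(M^n,g,f)$, $n\ge3$, with $\rho<0$, $Rc\ge0$ and $B(\nabla f,\nabla f)\ge0$ is rotationally symmetric.
\end{prop}

\begin{proof}
By \eqref{hess} we have $\nabla^2u\ge|\rho|\,g$. So $u$ grows at least quadratically and attains its minimum at some point $O$, where we normalize $u(O)=0$. Claims 1--3 used only the conditions $\nabla^2u>0$ and $\nabla u(O)=0$, together with \eqref{id} and \eqref{ham}, so they remain valid. The last step is unchanged, except that the right-hand side of \eqref{trace} becomes $R-n\rho$.
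\end{proof}

Finally, the three-dimensional theorem \cite[Theorem 1.2]{cccmm} follows directly from \eqref{CR}. The commutation below is the one used in \cite[Section 4]{cccmm}, but again $D$ is not needed.

\begin{prop}
On a three-dimensional gradient Ricci soliton, $(\dv B)(\nabla f)=-\frac12|C|^2$. In particular, if $\dv B=0$, then the metric is locally conformally flat.
\end{prop}

\begin{proof}
Here $B_{ij}=\nabla_kC_{kij}$, and $C_{kij}$ is skew-symmetric in $k,i$. Therefore
$$
\nabla_iB_{ij}=\tfrac12(\nabla_i\nabla_k-\nabla_k\nabla_i)C_{kij}=\tfrac12R_{ikjl}C_{kil},
$$
because the two other curvature terms contract the Ricci tensor with the skew pair of indices. By \eqref{CR}, the tensor $R_{ikjl}\nabla_ju=R_{kilj}\nabla_ju$ differs from $C_{kil}$ by multiples of $g_{il}\nabla_kR$ and $g_{kl}\nabla_iR$. Since $C$ is trace-free, we get $(\dv B)(\nabla u)=\frac12|C|^2$. In dimension three, $C=0$ is equivalent to local conformal flatness.
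\end{proof}

\end{document}
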